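\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\omega}
\newcommand{\pd}{\partial}
\newcommand{\ECH}{\mathrm{ECH}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\inte}{\operatorname{int}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Infinite ECH Capacities from Two $U$ Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beiner's theorem that a connected four-dimensional weak Liouville domain with disconnected boundary has infinite ECH capacities, and that each of its boundary components has infinite ECH spectrum. The proof rests on two facts: a connected cobordism cannot distinguish the $U$ maps of its different ends, and the $U$ map kills the contact invariant. No action estimate is needed. The same argument gives Beiner's extension of the theorem to strong cobordisms.
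\end{abstract}
\maketitle

\section{Introduction}

The ECH capacities of Hutchings \cite{HutQ} assign to a four-dimensional Liouville domain $(X,\w)$ a sequence
\[0<c_1^{\ECH}(X,\w)\leq c_2^{\ECH}(X,\w)\leq\cdots\leq+\infty\]
which is monotone under symplectic embeddings. They are read off from the embedded contact homology (ECH) of the boundary: the $k$th capacity is the least action at which the contact invariant acquires a preimage under the $k$th power of the $U$ map.

Such a preimage need not exist. Beiner \cite{Bei} recently showed that there is none when a connected domain has disconnected boundary. He deduced that cotangent disk bundles of closed oriented surfaces of genus at least two have infinite capacities, and he obtained obstructions to Anosov flows. Further applications appear in \cite{Bei2,Che}. The purpose of this note is to simplify the proof.

\subsection{Statement of main results}
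We first fix terminology. Contact manifolds are closed, co-oriented and three-dimensional, and may be disconnected.

\begin{definition}
A \emph{strong cobordism} from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$ is a compact symplectic 4-manifold $(X,\w)$ with $\pd X=Y_+\sqcup -Y_-$ and $\w|_{Y_\pm}=d\lambda_\pm$. Its \emph{convex} end is $Y_+$ and its \emph{concave} end is $Y_-$. It is \emph{weakly exact} if $\w$ is exact, and a \emph{strong filling} if $Y_-$ is empty. A \emph{weak Liouville domain} is a weakly exact strong filling.
\end{definition}

\subsubsection{Domains with disconnected boundary}
The following is the main theorem of \cite{Bei}.

\begin{theorem}[{\cite[Thm.~1.2]{Bei}}]\label{thm:main}
Let $(X,\w)$ be a connected four-dimensional weak Liouville domain with boundary components $(Y_1,\xi_1),\dots,(Y_n,\xi_n)$, where $n\geq2$. Then for every $k\geq1$, every $i$, and every contact form $\lambda_i$ for $\xi_i$,
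\[c_k(Y_i,\lambda_i)=\infty\qquad\text{and}\qquad c_k^{\ECH}(X,\w)=\infty.\]
\end{theorem}

Beiner's proof, the only one we know of in the literature, is quantitative. Supposing that $c_1(Y_1,\lambda_1)=L$ is finite, he lengthens the end $Y_2$ until it contains an ellipsoid whose shortest Reeb orbit has action $2L$, and removes that ellipsoid. He then pushes a $U$-preimage of the contact invariant through the filtered cobordism map, and contradicts the structure of the filtered ECH of the ellipsoid.

We keep two of his steps: removing an ellipsoid, and tensoring the supposed preimage with the contact invariants of the other ends. The change is to use the $U$-equivariance of the cobordism map twice, once at $Y_1$ and once at $Y_2$. This gives $\Phi U_1=\Phi U_2$, and the contradiction is then the single line \eqref{eq:key}. Filtered cobordism maps, the embedding of a large ellipsoid, and the computation of its filtered ECH all drop out. We use no result that Beiner's proof does not also use.

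The idea has close precedents. Lin \cite{Lin} showed that the reduced monopole Floer homology of a rational homology sphere with a taut foliation has $\F_2$ as a direct $\F_2[U]$-summand. His reason is that two contact invariants, both killed by $U$, pair non-trivially. Our Lemma~\ref{lem:two} is the ECH counterpart of that observation, with a cobordism map in place of the duality pairing. As reported in \cite{Bei}, Hedden, Raoux and Van Horn-Morris have built on Lin's work to obstruct Anosov flows with Heegaard Floer homology; we have not seen their argument. The use of point-constrained holomorphic curves to rule out a second convex end goes back to Eliashberg and McDuff \cite{McD}, and Moreno--Zhou \cite{MZ} give an algebraic form of it in rational symplectic field theory.

\subsubsection{Strong cobordisms}
Beiner also proves a version without exactness. It relies on unpublished work of Hutchings, which extends the ECH cobordism maps to strong cobordisms. Our argument gives this version from the same input.

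\begin{theorem}[{\cite[Thm.~3.1]{Bei}}]\label{thm:strong}
Grant the extension of the cobordism maps described in Remark~\ref{rmk:strong}. Let $(X,\w)$ be a connected strong cobordism whose convex end has components $(Y_1,\xi_1),\dots,(Y_n,\xi_n)$, where $n\geq2$. Suppose its concave end is empty or has non-zero contact invariant. Then every contact form for $\xi_i$ has infinite ECH spectrum, and so every weak Liouville domain bounded by $(Y_i,\xi_i)$ has infinite ECH capacities.
\end{theorem}

Theorem~\ref{thm:main} uses only published results. We also show, in Proposition~\ref{prop:fill}, that the unpublished input can be dropped from Theorem~\ref{thm:strong} when the concave end is empty. This is the case needed for the obstructions to Anosov flows in \cite{Bei}.

\subsection*{Outline}
Section~\ref{sec:back} lists the properties of ECH that we use. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:strong}. Section~\ref{sec:further}, which is not needed for those proofs, treats strong fillings.

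\section{Background on ECH capacities}\label{sec:back}

\subsection{Structures on ECH}
For a non-degenerate contact manifold $(Y,\lambda)$, we write $ECH(Y)$ for the group $ECH(Y,\lambda,0)$ with $\F_2$ coefficients. It is the homology of a complex generated by certain null-homologous sets of Reeb orbits. The empty set of orbits is a cycle, and its class $[\emptyset]$ is the \emph{contact invariant}. For the empty manifold, $ECH$ is $\F_2$, generated by $[\emptyset]$. Our reference is \cite[\S2]{HutQ}.

When $Y$ is connected, there is an endomorphism $U$ of $ECH(Y)$ which counts holomorphic currents in $\R\times Y$ through a chosen point. Such a current is non-empty, so it has a positive end. Hence
\begin{equation}\label{eq:kill}
U[\emptyset]=0.
\end{equation}
When $Y$ has components $Y_1,\dots,Y_n$, there is one map $U_i$ for each component, and
\begin{equation}\label{eq:tensor}
ECH(Y)=ECH(Y_1)\otimes\cdots\otimes ECH(Y_n).
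\end{equation}
Under this identification $[\emptyset]=[\emptyset]\otimes\cdots\otimes[\emptyset]$, and $U_i$ acts by $U$ on the $i$th factor and by the identity on the others.

\subsection{Cobordism maps}
We need the following part of a theorem of Hutchings, which is based on his work with Taubes \cite{HT}.

\begin{proposition}[{\cite[Thm.~2.3(b),(d)]{HutQ}}]\label{prop:cob}
A weakly exact cobordism $W$ from $Y_+$ to $Y_-$, both non-degenerate and possibly disconnected, induces a linear map $\Phi\colon ECH(Y_+)\to ECH(Y_-)$ with the following properties.
\begin{enumerate}
\item[\textbf{1.}] $\Phi[\emptyset]=[\emptyset]$.
\item[\textbf{2.}] $\Phi U_+=U_-\Phi$ whenever $U_+$ and $U_-$ are the $U$ maps of a component of $Y_+$ and a component of $Y_-$ which lie in the same component of $W$.
\end{enumerate}
\end{proposition}

Taking $Y_-$ empty in property 1 shows that the boundary of a weak Liouville domain has $[\emptyset]\neq0$.

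\begin{remark}\label{rmk:strong}
According to unpublished work of Hutchings, described in \cite[\S2.2]{Bei}, a connected strong cobordism with non-degenerate ends also induces a map with properties 1 and 2. We use this only for Theorem~\ref{thm:strong}.
\end{remark}

\subsection{ECH spectrum and capacities}
For non-degenerate $\lambda$ and $k\geq1$, the number $c_k(Y,\lambda)$ is the infimum of those $L$ such that, on the homology of the subcomplex of action less than $L$, the class $[\emptyset]$ lies in the image of each $k$-fold composite of $U$ maps. Forgetting the action gives the only consequence that we need:
\begin{equation}\label{eq:crit}
\text{if $[\emptyset]\in ECH(Y)$ lies in the image of no $U_i$, then $c_k(Y,\lambda)=\infty$ for all $k\geq1$.}
\end{equation}
For degenerate $\lambda$, one sets $c_k(Y,\lambda)=\lim_m c_k(Y,f_m\lambda)$, where the forms $f_m\lambda$ are non-degenerate and $f_m\to1$. The sequence $(c_k)_{k\geq1}$ is the \emph{ECH spectrum}. The \emph{ECH capacities} of a weak Liouville domain with boundary $(Y,\lambda)$ are $c_k^{\ECH}(X,\w)=c_k(Y,\lambda)$.

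\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with the algebra.

\begin{lemma}\label{lem:two}
Let $Y$ be a non-degenerate contact manifold with components $Y_1,\dots,Y_n$, where $n\geq2$. Suppose some linear map $\Phi$ defined on $ECH(Y)$ satisfies
\[\Phi[\emptyset]\neq0\qquad\text{and}\qquad\Phi U_1=\cdots=\Phi U_n.\]
Then $[\emptyset]\notin\im U$ in each $ECH(Y_i)$, and the ECH spectra of $Y_1,\dots,Y_n$ and of $Y$ are infinite.
\end{lemma}

\begin{proof}
Suppose $x\in ECH(Y_1)$ satisfies $Ux=[\emptyset]$, and put $y=x\otimes[\emptyset]\otimes\cdots\otimes[\emptyset]$. Then $U_1y=[\emptyset]$, while $U_2y=0$ by \eqref{eq:kill}. Therefore
\begin{equation}\label{eq:key}
0\neq\Phi[\emptyset]=\Phi U_1y=\Phi U_2y=0,
\end{equation}
which is absurd. By symmetry, $[\emptyset]\notin\im U$ in every $ECH(Y_i)$.

It follows that the contact invariant of $Y$ projects to a tensor product of non-zero vectors in
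\[\coker U_1=(\coker U)\otimes ECH(Y_2)\otimes\cdots\otimes ECH(Y_n).\]
So it is not in the image of $U_1$, nor, by symmetry, of any $U_i$. Now apply \eqref{eq:crit} to each $Y_i$ and to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $(Y,\lambda)$ for the boundary of $X$, and suppose first that $\lambda$ is non-degenerate. In a Darboux chart in the interior of $X$, take any ellipsoid
\[E=\{\pi|z_1|^2/a+\pi|z_2|^2/b\leq1\}\subset\C^2\]
with $a/b$ irrational, so that $\pd E$ is non-degenerate. Then $X\setminus\inte E$ is a connected weakly exact cobordism from $Y$ to $\pd E$. By Proposition~\ref{prop:cob}, its map $\Phi$ satisfies
\[\Phi[\emptyset]=[\emptyset]\qquad\text{and}\qquad\Phi U_i=U_{\pd E}\,\Phi\quad\text{for every $i$.}\]
The contact invariant of $\pd E$ is non-zero because $E$ is a Liouville domain, and $U_{\pd E}\,\Phi$ does not depend on $i$. Lemma~\ref{lem:two} shows that $Y$ and all its components have infinite ECH spectrum.

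It remains to treat arbitrary contact forms. Given a smooth function $f>0$ on $Y$, choose a constant $C$ with $Cf>1$. Attach to $X$ the collar $\{0\leq t\leq\log(Cf)\}$ of the symplectization $(\R\times Y,d(e^t\lambda))$, and divide the symplectic form by $C$. The result is a connected weak Liouville domain with boundary $(Y,f\lambda)$. So the previous paragraph applies to every non-degenerate form $f\lambda$, and the degenerate forms follow by taking limits.
\end{proof}

\begin{remark}
Geometrically, the identity $\Phi U_1=\Phi U_2$ says that a point constraint can be carried through $X$ from the end $Y_1$ to the end $Y_2$. The class $y$ has no Reeb orbits on $Y_2$, so no curve there can meet the point. The ellipsoid serves only to supply a concave end, so that Proposition~\ref{prop:cob} can be quoted as stated.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:strong}}
If the concave end $Y_-$ is empty, remove an ellipsoid as above. We may thus assume that $Y_-$ is non-empty and has non-zero contact invariant. Attaching collars and rescaling as before, we can realize any prescribed non-degenerate form on the convex end, together with some non-degenerate form on $Y_-$.

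Let $\Phi$ be the map of Remark~\ref{rmk:strong}, and let $U_-$ be the $U$ map of one component of $Y_-$. Then $\Phi[\emptyset]=[\emptyset]\neq0$ and $\Phi U_i=U_-\Phi$ for every $i$. Lemma~\ref{lem:two} applies, and degenerate forms again follow by taking limits.\qed

\section{A further construction}\label{sec:further}

For strong fillings, Remark~\ref{rmk:strong} can be replaced by standard surgery operations and the following published result.

\begin{proposition}[\cite{Ech,KM,Tau}]\label{prop:ech}
Let $Y_+$ and $Y_-$ be non-empty connected contact manifolds, each with a non-degenerate form. If their contact structures are the convex and concave ends of a connected strong cobordism, then there is a linear map $ECH(Y_+)\to ECH(Y_-)$ which commutes with $U$ and sends $[\emptyset]$ to $[\emptyset]$.
\end{proposition}

The map is the monopole Floer cobordism map for the canonical spin$^c$ structure. It commutes with $U$ by \cite{KM} and preserves the contact invariant by \cite{Ech}. Taubes' isomorphism \cite{Tau}, which respects both $U$ and the contact invariant, transports it to ECH.

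\begin{proposition}\label{prop:fill}
If $X$ is a connected strong filling with boundary components $Y_1,\dots,Y_n$, where $n\geq2$, then each $Y_i$ has infinite ECH spectrum for every contact form defining its contact structure.
\end{proposition}

\begin{proof}
McDuff \cite{McD} constructed a connected four-dimensional Liouville domain with disconnected boundary. Let $Z$ be one of its boundary components, with a non-degenerate form. The proof of Theorem~\ref{thm:main} shows that $[\emptyset]\notin\im U$ in $ECH(Z)$.

Join $Y_2\subset\pd X$ to the convex end of the trivial cobordism $[0,1]\times Z$ by a Weinstein 1-handle \cite{Wei}. Every contact 3-manifold is the concave end of a strong cobordism with empty convex end \cite{EH}, so we can cap off $Y_2\#Z$ and $Y_3,\dots,Y_n$. This leaves a connected strong cobordism from $Y_1$ to $Z$.

For any non-degenerate form on $Y_1$, Proposition~\ref{prop:ech} would carry a $U$-preimage of $[\emptyset]$ in $ECH(Y_1)$ to one in $ECH(Z)$. So there is none, and \eqref{eq:crit} applies. Degenerate forms follow by taking limits, and the other components by symmetry.
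\end{proof}

\end{document}
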